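\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{qquestion}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{subsection}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\HH{\mathbb H}
\newcommand\B{\overline{\mathbb H}{}^3}
\newcommand\diam{\operatorname{diam}}

\begin{document}

\title{Poincar\'e series and pseudo-Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calegari and Zung proved that a pseudo-Anosov flow without perfect fits on a closed
hyperbolic 3-manifold has adapted quasimorphisms, that these are all uniform, and that
they form an open convex cone. We give a short proof of this theorem. Our quasimorphism
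is an explicit Poincar\'e series made from two bump functions on the closed ball. Its defect
is bounded using the triangle inequality and a geometric series, and uniformity follows
from the connectedness of $\HH^3$. The same series proves their existence theorem for
geodesic laminations in hyperbolic groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Suppose $X$ is a pseudo-Anosov flow without perfect fits on a closed hyperbolic 3-manifold
$M=\HH^3/G$. When $X$ is a suspension, the fibration gives a homomorphism $G\to\Z$ that
grows linearly along every lifted flowline. In general there need be no such homomorphism,
but Calegari--Zung \cite{CZ} showed that there is always a quasimorphism with this
property; they call it {\em adapted} to $X$. Theirs is defined by optimizing over paths in
a Cayley graph, and it is natural to ask:

\begin{qquestion}
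Is there a formula for an adapted quasimorphism from which its properties can be read off?
\end{qquestion}

Here is one. Work in the ball model with center $o$, and consider the flowlines that meet a
fixed large hyperbolic ball about $o$. Their backward and forward endpoints form two disjoint compact
subsets of $S^2_\infty$. Let $a$ and $b$ be bump functions concentrated near the first and
the second set respectively, and put
$$\phi(h)=\sum_{g\in G}\bigl(a(go)\,b(gho)-b(go)\,a(gho)\bigr).$$
This is a quasimorphism for any two Lipschitz functions with disjoint supports. It is adapted
because, evaluated along the flow, the series has no negative terms, and has
linearly many terms equal to $1$.

We use this formula to reprove the main theorem of \cite{CZ} (Theorem~2.10 there,
Theorem~\ref{theorem:main} here) in full: adapted quasimorphisms exist, each of them
is {\em uniform} in the sense of Calegari--Loukidou \cite{zippers}, and they make up an
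open convex cone. This theorem is one ingredient in the correspondence between flows and
uniform quasimorphisms in \cite{wheels}.

\medskip

We assume the same two facts about $X$ as \cite{CZ} does, both due to Fenley \cite{Fenley}:
flowlines are uniform quasigeodesics, and no forward endpoint is a backward endpoint.
From there, \cite{CZ} straightens the flowlines and applies Fujiwara's theory of counting
quasimorphisms \cite{Fujiwara}, extended from one word to a family of words. In place of
that theory we have one summation (Proposition~\ref{proposition:series}), which needs
neither the Morse lemma nor thin triangles. For uniformity, \cite{CZ} smooths the flow and
mollifies the quasimorphism to a function that is monotone on flowlines. We keep their idea that
each flowline crosses each level coarsely once, but apply it directly to an open cover of
$\HH^3$. The argument for openness and convexity is essentially theirs.

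The series has several ancestors. In a free group, if $a$ and $b$ are the indicator functions
of two disjoint half-trees, it is the counting quasimorphism of Rhemtulla \cite{Rhemtulla}
and Brooks \cite{Brooks}. Barge--Ghys \cite{Barge_Ghys} obtained quasimorphisms by
integrating 1-forms along geodesics, and Hamenst\"adt \cite{Hamenstadt} by integrating flip
anti-invariant H\"older functions; see also Carrasco--Rodriguez Hertz \cite{CRH}. Our sum is a
discrete relative of these integrals, and has bounded defect for the same underlying reason: the
sides of a triangle cancel with exponentially decaying error. Lemma~\ref{lemma:small} is a
standard estimate from the theory of Floyd boundaries \cite{Floyd,Karlsson}.

\medskip

The construction works equally well in any word-hyperbolic group, and in
\S~\ref{subsection:laminations} we recover the version for geodesic laminations,
\cite[Theorem~2.12]{CZ}. We do not treat the orbit counts in the second part of \cite{CZ}.
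Their word-length argument uses that counting quasimorphisms are bicombable, and we make no
such claim for the series.

\section{Adapted quasimorphisms}

\subsection{Quasimorphisms}

For background see \cite{scl}. Fix a finite symmetric generating set $S$ of $G$, with word
metric $d_S$.

\begin{definition}[Uniform quasimorphism]
A function $\phi:G\to\R$ is a {\em quasimorphism} if its {\em defect}
$D(\phi):=\sup_{g,h}|\phi(gh)-\phi(g)-\phi(h)|$ is finite.

A subset of $G$ is {\em $R$-connected} if any two of its elements are joined by a finite
sequence in the subset with steps of $d_S$-length at most $R$. An unbounded quasimorphism is
{\em uniform} if for each sufficiently large $w$ there is an $R$ so that all the coarse level
sets $\phi^{-1}[\tau-w,\tau+w]$, $\tau\in\R$, are $R$-connected.
\end{definition}

Put $\|\phi\|:=D(\phi)+\max_{s\in S}|\phi(s)|$. Since $|\phi(gs)-\phi(g)|\le\|\phi\|$ for
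$s\in S$, a quasimorphism is $\|\phi\|$-Lipschitz for $d_S$.

Let $Q(G)$ be the space of quasimorphisms modulo bounded functions. Applied to homogeneous
representatives, $\|\cdot\|$ is a norm on $Q(G)$. It defines the usual topology, which is
Euclidean on $H^1(G;\R)$ and is given by the defect on $Q(G)/H^1(G;\R)$.

\subsection{Poincar\'e series}

Identify $\HH^3$ with the open unit ball in $\R^3$, with center $o$ and closure $\B$. Write
$d(x,y)$ for hyperbolic distance, $|x-y|$ for Euclidean distance, and $[x,y]$ for the hyperbolic
geodesic. At hyperbolic distance $r$ from $o$, the Euclidean length element is
$1/(1+\cosh r)\le 2e^{-r}$ times the hyperbolic one. Fix an open hyperbolic ball $U$ about $o$
whose $G$-translates cover $\HH^3$.

For $k\ge1$, a {\em $k$-quasigeodesic} is a path $\gamma$, defined on a closed and possibly
infinite interval, for which
$$|s-t|/k-k\le d(\gamma(s),\gamma(t))\le k|s-t|+k.$$

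\begin{lemma}[Far is small]\label{lemma:small}
For each $k$ there is a $C$ so that every $k$-quasigeodesic $\gamma$ has Euclidean diameter at most
$Ce^{-d(o,\gamma)/3}$.
\end{lemma}
\begin{proof}
Shift the parameter so that $\gamma(0)$ is nearest to $o$, at distance $r$. Then
$$d(o,\gamma(t))\ge\max\{r,\ |t|/k-k-r\}\ge (r+|t|/k-k)/3=:r_t.$$
If $|s-t|\le1$, the geodesic $[\gamma(t),\gamma(s)]$ has length at most $2k$, and so stays at least
$r_t-2k$ from $o$. Hence $|\gamma(s)-\gamma(t)|\le 4k\,e^{2k-r_t}$. Now sum over integer $t$.
\end{proof}

Let $a,b:\B\to[0,1]$ be Lipschitz for the Euclidean metric, with disjoint closed supports. For
$x,y\in\HH^3$ define
$$F(x,y):=a(x)b(y)-b(x)a(y),\qquad \Phi(x,y):=\sum_{g\in G}F(gx,gy).$$

\begin{proposition}[Bounded defect]\label{proposition:series}
The sum defining $\Phi$ has finitely many nonzero terms, and there are constants $N$ and $D$ so that for all
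$x,y,z\in\HH^3$,
\begin{enumerate}
\item $|\Phi(x,y)|\le N(d(x,y)+1)$; and
\item $|\Phi(x,y)+\Phi(y,z)+\Phi(z,x)|\le D$.
\end{enumerate}
Consequently $\phi(h):=\Phi(o,ho)$ is a quasimorphism, and $\phi(h)-\phi(g)$ differs from
$\Phi(x,y)$ by a uniformly bounded amount whenever $x\in gU$ and $y\in hU$.
\end{proposition}
\begin{proof}
The supports of $a$ and $b$ are a positive Euclidean distance apart. By Lemma~\ref{lemma:small}
there is therefore an $R$ so that $F(gx,gy)=0$ unless $g^{-1}o$ is within distance $R$ of $[x,y]$.
Since $G$ acts properly and cocompactly, there is an $N$ so that each closed ball of radius $R+1$
contains $g^{-1}o$ for at most $N$ elements $g$. So at most $N(d(x,y)+1)$ terms are nonzero, and (1)
follows because $|F|\le1$.

For (2) we must bound $\sum_g E(gx,gy,gz)$, where
$$E(x,y,z):=F(x,y)+F(y,z)+F(z,x).$$
The function $E$ is Lipschitz and vanishes when two of its arguments agree. Thus $|E|$ is at most a
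constant times the Euclidean distance between any two of its arguments. By
Lemma~\ref{lemma:small} there is a $C$ so that, for {\em each} side $\sigma$ of the triangle $xyz$,
\begin{equation}\label{equation:decay}
|E(gx,gy,gz)|\le Ce^{-d(g^{-1}o,\sigma)/3}.
\end{equation}
The term vanishes unless $g^{-1}o$ is within $R$ of some side. By symmetry it is enough to
consider those $g$ for which this side is $[x,y]$.

Let $m\in[x,y]$ be the point with $2d(x,m)=d(x,y)+d(x,z)-d(y,z)$. The triangle inequality gives
$$d(x,[y,z])\ge d(x,m)\quad\text{and}\quad d(y,[x,z])\ge d(y,m).$$
Hence every $q\in[x,y]$ is at distance at least $d(q,m)$ from one of the other two sides: from
$[y,z]$ if $q\in[x,m]$, and from $[x,z]$ otherwise.

Each $g^{-1}o$ under consideration is within $R+1$ of a point $q\in[x,y]$ for which $j=d(q,m)$ is an
integer. Each $j$ accounts for at most $2N$ elements $g$, and by \eqref{equation:decay} each of these
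contributes at most $Ce^{(R+1-j)/3}$. So (2) holds with
$$D=6NC\sum_{j\ge0}e^{(R+1-j)/3}.$$

Finally, $\Phi$ is antisymmetric and $G$-invariant, so (2) for the triangle $o,go,gho$ gives
$D(\phi)\le D$. For the last assertion, cut the pentagon $o,go,x,y,ho$ into three triangles, apply (2) to
each, and apply (1) to the short sides $[go,x]$ and $[y,ho]$.
\end{proof}

\subsection{Poincar\'e series from flows}

Let $X$ be a pseudo-Anosov flow without perfect fits on $M$, and let $X_t$ be the time $t$ map of
its lift to $\HH^3$. All that we need to know about $X$ is the following.

\begin{theorem}[Fenley \cite{Fenley}]\label{theorem:Fenley}
\leavevmode
\begin{enumerate}
\item There is a $k$ so that every flowline $t\mapsto X_tp$ is a $k$-quasigeodesic.
\item The endpoints $e^\pm(p):=\lim_{t\to\pm\infty}X_tp\in S^2_\infty$ satisfy $e^+(p)\ne e^-(q)$
for all $p,q\in\HH^3$.
\end{enumerate}
\end{theorem}

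Part (1) is Theorem~F of \cite{Fenley}; time and arclength are comparable because $M$ is compact.
Part (2) is contained in Theorems~B and~D and the proof of Theorem~6.1 there. These
present $S^2_\infty$ as a quotient of the ideal circle of the orbit space, in which forward endpoints are
the classes of stable leaves, backward endpoints are the classes of unstable leaves, and no class is
of both kinds.

The rays $X_{[t,\infty)}p$ and $X_{(-\infty,-t]}p$ are at least $t/k-k-d(o,p)$ from $o$. So by
Lemma~\ref{lemma:small},
\begin{equation}\label{equation:convergence}
X_{\pm t}\,p\to e^\pm(p)\ \text{ as $t\to\infty$, uniformly for $p$ in compact sets.}
\end{equation}
In particular the maps $e^\pm$ are continuous.

A {\em flow segment} runs from a point $x$ to $X_tx$ for some $t\ge0$, its {\em duration}. For
$g,h\in G$, write $g\xrightarrow{t}h$ if a flow segment of duration $t$ starts in $gU$ and ends in
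$hU$. Since $G$ is quasi-isometric to $\HH^3$, there is a $\kappa>0$ so that $g\xrightarrow{t}h$ implies
\begin{equation}\label{equation:upper}
d_S(g,h)\le\kappa(t+1),\quad\text{and so}\quad|\phi(h)-\phi(g)|\le\kappa\|\phi\|(t+1)
\end{equation}
for every quasimorphism $\phi$.

\begin{definition}[Adapted]\label{definition:adapted}
A quasimorphism $\phi$ is {\em adapted} to $X$ if there are $c,C>0$ so that
\begin{equation}\label{equation:adapted}
\phi(h)-\phi(g)\ge ct-C\quad\text{whenever }g\xrightarrow{t}h.
\end{equation}
\end{definition}

In view of \eqref{equation:upper}, this says that the coarse restriction of $\phi$ to each flowline is a
coarsely increasing quasi-isometry to $\R$, with constants independent of the flowline. That is the
definition in \cite{CZ}; since $\phi$ is Lipschitz, it does not matter whether one reads $\phi$ along a
flowline or along a geodesic of the Cayley graph that tracks it. The condition depends only on the class
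of $\phi$ in $Q(G)$.

Put $K^\pm:=e^\pm(\overline U)$. These sets are compact, and they are disjoint by
Theorem~\ref{theorem:Fenley}(2).

\begin{lemma}[No way back]\label{lemma:no_way_back}
There are disjoint closed neighborhoods $W^\pm$ of $K^\pm$ in $\B$ so that no flow segment starts in
$W^+$ and ends in $W^-$.
\end{lemma}
\begin{proof}
Otherwise there are flow segments from $x_n$ to $y_n$, where the Euclidean distances from $x_n$ to $K^+$
and from $y_n$ to $K^-$ tend to $0$. For large $n$ their Euclidean diameters are bounded below, so by
Lemma~\ref{lemma:small} they contain points $p_n$ in a fixed compact subset of $\HH^3$. Pass to a subsequence
with $p_n\to p$. We have $y_n=X_{t_n}p_n$ with $t_n\ge0$, and $t_n\to\infty$ because $y_n$ approaches
$S^2_\infty$. By \eqref{equation:convergence}, $y_n\to e^+(p)$. Thus $e^+(p)\in K^-$, contrary to
Theorem~\ref{theorem:Fenley}(2).
\end{proof}

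Choose Lipschitz functions $a,b:\B\to[0,1]$ so that $a$ is supported in $W^-$ and equals $1$ near $K^-$,
while $b$ is supported in $W^+$ and equals $1$ near $K^+$.

\begin{proposition}[The series is adapted]\label{proposition:adapted}
For this choice of $a$ and $b$, the quasimorphism $\phi(h)=\Phi(o,ho)$ is adapted to $X$.
\end{proposition}
\begin{proof}
Let $y=X_tx$ with $t\ge0$. By Proposition~\ref{proposition:series} it suffices to bound $\Phi(x,y)$ below
linearly in $t$. For every $g$ there is a flow segment from $gx$ to $gy$, so $b(gx)a(gy)=0$ by
Lemma~\ref{lemma:no_way_back}. Hence
$$\Phi(x,y)=\sum_{g\in G}a(gx)\,b(gy),$$
a sum of non-negative terms.

By \eqref{equation:convergence} there is a $T>0$ so that $a(X_{-s}p)=b(X_sp)=1$ for all $p\in U$ and $s\ge T$.
So the term indexed by $g$ equals $1$ whenever the set $I_g:=\{s: X_s(gx)\in U\}$ meets $[T,t-T]$. The sets
$I_g$ cover $\R$, and by Theorem~\ref{theorem:Fenley}(1) each has diameter at most $\ell:=k(k+\diam U)$.
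Therefore $\Phi(x,y)\ge(t-2T)/\ell$.
\end{proof}

\subsection{Level sets}

\begin{proposition}[Adapted implies uniform]\label{proposition:uniform}
Every quasimorphism $\phi$ adapted to $X$ is uniform.
\end{proposition}
\begin{proof}
By \eqref{equation:adapted}, $\phi$ is unbounded. Fix $w\ge\kappa\|\phi\|$ and $\tau\in\R$, and put
$L:=\phi^{-1}[\tau-w,\tau+w]$. For $g\in L$, let $V_g$ be the union of the flowlines that meet $gU$. This is
an open set.

The sets $V_g$ cover $\HH^3$. Indeed, given $x$, choose $g_n\in G$ with $X_nx\in g_nU$ for $n\in\Z$. Then
$\phi(g_n)$ runs from $-\infty$ to $\infty$ by \eqref{equation:adapted}, in steps of size at most $2w$ by
\eqref{equation:upper}. So some $g_n$ lies in $L$, and $x\in V_{g_n}$.

If $V_g$ meets $V_h$, then $g\xrightarrow{t}h$ or $h\xrightarrow{t}g$ for some $t\ge0$. Since $g,h\in L$,
\eqref{equation:adapted} gives $ct-C\le2w$, and then \eqref{equation:upper} gives
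$$d_S(g,h)\le R:=\kappa\bigl((2w+C)/c+1\bigr).$$
Because $\HH^3$ is connected, any two sets of this open cover are joined by a finite chain of sets of the cover,
each meeting the next. Hence $L$ is $R$-connected, and $R$ does not depend on $\tau$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}[Calegari--Zung]\label{theorem:main}
Suppose $X$ is a pseudo-Anosov flow without perfect fits on a closed hyperbolic 3-manifold $M$, and
$G=\pi_1(M)$. Quasimorphisms on $G$ adapted to $X$ exist, and all of them are uniform. Their classes
form an open convex cone $Q_X(G)$ in $Q(G)$.
\end{theorem}
\begin{proof}
Existence is Proposition~\ref{proposition:adapted} and uniformity is Proposition~\ref{proposition:uniform}.
Inequalities of the form \eqref{equation:adapted} can be added and multiplied by positive numbers, so $Q_X(G)$
is a convex cone. If $\phi$ satisfies \eqref{equation:adapted} with constants $c,C$, and $\|\xi\|<c/(2\kappa)$,
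then by \eqref{equation:upper} the sum $\phi+\xi$ satisfies it with constants $c/2$, $C+c/2$. So $Q_X(G)$ is open.
\end{proof}

\subsection{Laminations in hyperbolic groups}\label{subsection:laminations}

Now let $G$ be any word-hyperbolic group, with Cayley graph $\Gamma$. Let $o$ be the identity vertex and $U$ the
open unit ball about it.

\begin{definition}[Coherent lamination]
An {\em oriented geodesic lamination} is a closed $G$-invariant subset $\Lambda$ of the space of ordered pairs of
distinct points of $\partial_\infty G$. It is {\em coherent} if it never contains both $(\xi,\eta)$ and
$(\eta,\xi)$. A {\em leaf} is a unit speed geodesic $\lambda:\R\to\Gamma$ with
$(\lambda(-\infty),\lambda(\infty))\in\Lambda$.
\end{definition}

Such sets $\Lambda$ correspond to the closed flow-invariant subsets of Mineyev's flow space used in \cite{CZ}.
Adapted quasimorphisms are defined as in Definition~\ref{definition:adapted}, with leaves in place of flowlines.

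\begin{theorem}[Calegari--Zung, laminations]
An oriented geodesic lamination $\Lambda$ has an adapted quasimorphism exactly when it is coherent. The classes of
adapted quasimorphisms form an open convex cone in $Q(G)$.
\end{theorem}
\begin{proof}
The second assertion is proved as in Theorem~\ref{theorem:main}. Coherence is necessary, since no function
increases linearly in both directions along a geodesic.

Suppose $\Lambda$ is coherent. Since $\Lambda$ is closed, any sequence of leaves $\lambda_n$ with $\lambda_n(0)$
bounded has a subsequence converging locally uniformly to a leaf. We first check the analog of
Theorem~\ref{theorem:Fenley}(2). If $\lambda(\infty)=\mu(-\infty)$ for leaves $\lambda,\mu$, then
$d(\lambda(t),\mu(-t))$ is bounded for $t\ge0$. Choose $g_n$ with $g_n\lambda(n)\in U$. The leaves
$t\mapsto g_n\lambda(t+n)$ and $t\mapsto g_n\mu(t-n)$ subconverge to leaves $\lambda',\mu'$ with
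$d(\lambda'(t),\mu'(-t))$ bounded on all of $\R$. This contradicts coherence.

Next, replace the Euclidean metric by the path metric on $\Gamma$ whose length element is $e^{-\alpha d(o,\cdot)}$
times the original one. For small $\alpha>0$ its completion is the Gromov compactification
$\Gamma\cup\partial_\infty G$; see \cite[Chapter~4]{BHK} or \cite[Chapter~11]{CDP}. The proofs of
Lemma~\ref{lemma:small} and Proposition~\ref{proposition:series} apply to this metric, with all exponents multiplied
by $\alpha$ and with any choice of geodesics $[x,y]$.

Finally, let $K^\pm$ be the sets of endpoints $\lambda(\pm\infty)$ of the leaves with $\lambda(0)\in\overline U$.
As before, Lemma~\ref{lemma:small} shows that these leaves converge to their endpoints uniformly, so $K^\pm$ are
compact, and we have just seen that they are disjoint. The proofs of Lemma~\ref{lemma:no_way_back} and
Proposition~\ref{proposition:adapted} now apply, with a leaf $\lambda$ in place of a point $p$ and $\lambda(t)$ in
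place of $X_tp$.
\end{proof}

\end{document}
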